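\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Lat}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A finite presentation of the Hilbert lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lattice of closed subspaces of a separable infinite-dimensional Hilbert space, real or complex, is finitely presented as a $\sigma$-complete orthomodular lattice. Hence there is a single ortholattice equation, each solution of which in a nontrivial $\sigma$-complete orthomodular lattice $\sigma$-generates a copy of the Hilbert lattice. No atoms, covering law, states or symmetries are assumed. The main step is a version of Sol\`er's theorem for arbitrary $\sigma$-complete orthomodular lattices. We also show that finitely many measurement contexts force Hilbert space: a certain finite family of eight-element Boolean algebras, with prescribed overlaps, cannot occur in a $\sigma$-complete orthomodular lattice unless the whole Hilbert lattice occurs in an interval.
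\end{abstract}

\maketitle

\section{Introduction}

A \emph{context} of a quantum system is a family of yes--no questions that can be asked together. Algebraically, it is a Boolean subalgebra of the lattice $\Lat(H)$ of closed subspaces of a Hilbert space. Harding, Heunen, Lindenhovius and Navara~\cite{HHLN} showed that an orthoalgebra without small blocks can be rebuilt from the pattern in which its contexts overlap, and that for an orthomodular poset the contexts with at most eight elements suffice. The patterns arising from orthomodular posets and lattices are described in~\cite{HL}. These results take the entire pattern as input, and do not say what singles out the pattern of Hilbert space. That is one of the oldest questions of quantum logic. Mackey~\cite{Mackey} derived orthomodularity and countable orthogonal joins from operational assumptions, but had to postulate $\Lat(H)$; see~\cite{Holland,HW} for surveys.

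This paper shows that, among $\sigma$-complete orthomodular lattices, a \emph{finite} amount of data produces Hilbert space, together with its linear structure and its real or complex scalars.

Throughout, $\F$ is $\mathbb R$ or $\mathbb C$, and $H$ is a separable infinite-dimensional Hilbert space over $\F$. An orthomodular lattice (OML) is \emph{$\sigma$-complete} if it has countable joins, and the prefix $\sigma$ on a homomorphism or subalgebra means that these joins are respected. We allow the trivial OML, in which $0=1$.

Let $U=\{\pm1\}$ if $\F=\mathbb R$, and $U=\{\pm1,\pm i\}$ if $\F=\mathbb C$. The vectors of $\F^4$ with entries in $U\cup\{0\}$ span $40$ or $156$ rays, among them the $24$ rays of Peres' proof of the Kochen--Specker theorem~\cite{Peres}. A \emph{frame} on a set $I$ places a copy $t\mapsto[t]$ of this finite configuration in an OML for every four coordinates from $I$, with agreement on overlaps (Definition~\ref{def:frame}). We first prove the following.

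\begin{Theorem}\label{T1}
Every frame on a countably infinite set $I$ in a $\sigma$-complete OML extends uniquely to a $\sigma$-homomorphism $\Lat(\ell^2(I))\to[0,u]$, where $u=\bigvee_i[e_i]$. This map preserves all joins, and is injective if $u\ne0$.
\end{Theorem}

A frame is still an infinite object. However, one is forced by finitely many contexts, that is, by finitely many lines of the hypergraph that \cite{HHLN} attaches to $\Lat(H)$.

\begin{Theorem}\label{T2}
There are finitely many eight-element Boolean subalgebras $B_1,\dots,B_r$ of $\Lat(H)$ with the following property. If $L$ is a $\sigma$-complete OML, and some injective map $B_1\cup\dots\cup B_r\to L$ is a homomorphism on each $B_i$, then an interval $[0,u]$ of $L$ has a $\sigma$-subalgebra isomorphic to $\Lat(H)$.
\end{Theorem}

Allowing finitely many joins of incompatible elements as well, we reach our main result.

\begin{Theorem}\label{T3}
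The lattice $\Lat(H)$ is finitely presented as a $\sigma$-complete OML. That is, there are $M_1,\dots,M_n\in\Lat(H)$ and a finite set $\Sigma$ of ortholattice equations satisfied by them, such that for every solution $x_1,\dots,x_n$ of $\Sigma$ in a $\sigma$-complete OML $L$ there is a unique $\sigma$-homomorphism $\Lat(H)\to L$ with $M_i\mapsto x_i$. This map preserves all joins, and is injective unless $L$ is trivial.
\end{Theorem}

The equations are ordinary finite ones in $\wedge,\vee,{}',0,1$. Countable joins enter only through the assumption on $L$.

The classical route to Hilbert space is different. By Piron~\cite{Piron} and Amemiya and Araki~\cite{AA}, a complete irreducible atomistic OML with the covering law and height at least four is the lattice of an orthomodular space. Such a space need not be a Hilbert space~\cite{Keller}, but Sol\`er~\cite{Soler} proved that it is one if it has an infinite orthonormal sequence. Later characterizations, such as \cite{Holland,HK,LV}, also construct a vector space first and then apply Sol\`er's theorem. All of them obtain projective geometry from axioms imposed on every atom or every element. Here the hypothesis is a quantifier-free condition on finitely many elements, and there is no ambient vector space. In return, the conclusion concerns the $\sigma$-subalgebra that these elements generate. Nothing more can be expected, since $L$ may be the horizontal sum of $\Lat(H)$ with any other $\sigma$-complete OML.

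The closest recent work is that of Higuchi, who found an OML with no $\sigma$-complete extension~\cite{Hig1} (see also~\cite{Hig3}), and proved the word problem for free OMLs undecidable~\cite{Hig2}. Our last step, like~\cite{Hig1}, uses $\sigma$-completeness to make a configuration collapse, and, like~\cite{Hig2}, it propagates inequalities along commuting Sasaki projections. Other ideas are older. Frames and diagonals come from von Staudt and von Neumann~\cite{vN}, who had the modular law at their disposal. Lemma~\ref{hotel} is a lattice form of the fact, familiar from Sol\`er's theorem, that an orthonormal sequence has no sum. Obtaining infinitely many relations from finitely many by means of automorphisms is in the spirit of Higman~\cite{Higman}.

Section~\ref{sec:diag} introduces our substitute for the modular law. Section~\ref{sec:frames} derives rational geometry from a frame, and Section~\ref{sec:normal} completes it to prove Theorem~\ref{T1}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{sec:contexts} and~\ref{sec:presentation}. Section~\ref{sec:end} lists some problems.

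\section{Diagonals}\label{sec:diag}

Let $L$ be an OML. We write $\oplus$ for joins of orthogonal elements, and regard $[0,a]$ as an OML with orthocomplement $x\mapsto a\wedge x'$. The following standard facts~\cite{Kalmbach} are used without further mention.
\begin{itemize}
\item The elements commuting with $c$ form a subalgebra closed under existing joins, and $x\mapsto x\wedge c$ is a homomorphism from it onto $[0,c]$.
\item If one of three elements commutes with the other two, they generate a distributive sublattice. In particular, $x\le a\oplus b$ and $x\perp b$ imply $x\le a$.
\item The \emph{Sasaki projection} $\varphi_a(x)=a\wedge(x\vee a')$ preserves joins. An element below $a$ is orthogonal to $x$ if and only if it is orthogonal to $\varphi_a(x)$. If $x\le a\oplus b$, then $\varphi_a(x)=a\wedge(x\vee b)$. If $a$ and $b$ commute, then $\varphi_a\varphi_b=\varphi_{a\wedge b}$.
\end{itemize}
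In $\Lat(H)$, the subspace $\varphi_M(N)$ is the closure of $P_MN$, where $P_M$ is the orthogonal projection onto $M$.

\begin{definition}
A \emph{diagonal} between orthogonal elements $a,b$ is a common complement $d$ of $a$ and $b$ in $[0,a\oplus b]$. For $x\le a$ and $y\le b$, write $x\sim_dy$ if $x\oplus y$ commutes with $d$.
\end{definition}

The example to keep in mind is the graph $d$ of a unitary $W$ between orthogonal subspaces. There $x\sim_dy$ means $y=Wx$.

\begin{lemma}\label{transport}
Let $d$ be a diagonal between $a$ and $b$.
\begin{enumerate}
\item The relation $\sim_d$ is the graph of an isomorphism $\tau_d$ from a subalgebra of $[0,a]$ to a subalgebra of $[0,b]$. If $L$ is $\sigma$-complete, these are $\sigma$-subalgebras.
\item If $x\sim_dy$ and $c=x\oplus y$, then $(c\wedge d)\vee y=c$.
\item Let $d_k$ be diagonals between $a_k$ and $b_k$, with the elements $a_k\oplus b_k$ pairwise orthogonal. Assume there are finitely many, or countably many with $L$ $\sigma$-complete. Then $\bigoplus d_k$ is a diagonal between $\bigoplus a_k$ and $\bigoplus b_k$, and its relation restricts to $\sim_{d_k}$ on $[0,a_k]\times[0,b_k]$.
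\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $(x,y)\mapsto x\oplus y$ is an isomorphism from $[0,a]\times[0,b]$ onto the elements of $[0,a\oplus b]$ that commute with $a$. So $\sim_d$ is a subalgebra of the product, closed under countable joins if $L$ has them. We have $a\wedge d=0$, and $a\wedge d'=0$ because this element is orthogonal to $b\vee d=a\oplus b$. Hence $x\sim_d0$ gives $x=(x\wedge d)\vee(x\wedge d')=0$. Likewise $0\sim_dy$ gives $y=0$. If $x\sim_dy_1$ and $x\sim_dy_2$, then $0\sim_d(y_1\vee y_2)\wedge y_i'$, so $y_1=y_2$ by orthomodularity. The same holds with the sides exchanged.

(2) Meet the equation $d\vee b=a\oplus b$ with $c$, which commutes with $a,b,d$.

(3) Each $a_k\oplus b_k$ commutes with the three sums and meets them in $a_k,b_k,d_k$. So the required equations can be checked below each $a_k\oplus b_k$ separately. An element below $a_k\oplus b_k$ is orthogonal to $d_l$ for $l\neq k$, so it commutes with $\bigoplus d_l$ exactly when it commutes with $d_k$.
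\end{proof}

\section{Frames and rational geometry}\label{sec:frames}

No completeness is needed in this section. Let $K=\mathbb Q(U)$, so $K$ is $\mathbb Q$ or $\mathbb Q(i)$. Fix an infinite set $I$, and let $K^{(I)}$ be the space of finitely supported vectors, with orthonormal basis $(e_i)$. Let $T$ be the set of its vectors with all entries in $U\cup\{0\}$, and $T_n$ the set of those with at most $n$ nonzero entries. We call the elements of $U$ \emph{units}. A list of units with sum zero can be split into pairs $\lambda,-\lambda$.

\begin{definition}\label{def:frame}
A \emph{frame} on $I$ in $L$ is a map $T_4\to L$, $t\mapsto[t]$, satisfying the following whenever the vectors involved are supported in a common four-element set:
\begin{enumerate}
\item if $s\perp t$, then $[s]\perp[t]$;
\item if $t$ is a linear combination of $t_1,\dots,t_n$, then $[t]\le[t_1]\vee\dots\vee[t_n]$.
\end{enumerate}
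\end{definition}

\begin{definition}
Let $\Bbbk$ be $K$ or $\F$, and let $V$ be a $\Bbbk$-linear subspace of a Hilbert space. A \emph{representation} of $V$ over $\Bbbk$ is a map $f\colon V\to L$ such that:
\begin{enumerate}
\item if $v\perp w$, then $f(v)\perp f(w)$;
\item $f(\lambda v+\mu w)\le f(v)\vee f(w)$ for all $\lambda,\mu\in\Bbbk$.
\end{enumerate}
Unless stated otherwise, $\Bbbk=K$.
\end{definition}

Our aim is to extend a given frame to a representation of $K^{(I)}$. For finite $X\subseteq I$, put $a_X=\bigoplus_{i\in X}[e_i]$, and let $L_X$ be the subalgebra of $[0,a_X]$ generated by the $[t]$ with $t\in T_2$ supported in $X$. For $t\in T$ with support $X$, define
\[
[t]=a_X\wedge\Bigl(\bigvee_{i\ne j\in X}[t_ie_i-t_je_j]\Bigr)'\in L_X.
\]
By the frame axioms this agrees with the given value on $T_4$. They also show that it is enough to take the join over the edges $\{i,j\}$ of any connected graph on $X$. Call a linear bijection $K^X\to K^Y$ \emph{monomial} if it sends basis vectors to unit multiples of basis vectors.

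\begin{lemma}\label{basic}
Let $s,t\in T$.
\begin{enumerate}
\item If $s,t$ have disjoint supports, then $[s+t]\le[s]\oplus[t]$.
\item If $s\perp t$, then $[s]\perp[t]$.
\item If $X,Y$ are disjoint finite sets and $\pi\colon K^X\to K^Y$ is monomial, then $d_\pi=\bigoplus_{i\in X}[e_i+\pi e_i]$ is a diagonal between $a_X$ and $a_Y$. The map $\tau_{d_\pi}$ is defined on $L_X$, and sends $[t]$ to $[\pi t]$ if $t$ is supported in $X$.
\item If $s,t$ have disjoint supports, then $[s]\wedge[s+t]'=0$ and $[s]\le[s+t]\vee[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is immediate from the definition.

(2) Split the intersection of the supports into pairs on which $s$ and $t$ are orthogonal, and the rest of their union into singletons. By (1), $[s]$ and $[t]$ lie below the joins of their pieces. Each piece of $[s]$ is orthogonal to each piece of $[t]$ by the frame axioms.

(3) We have $[e_i]\oplus[\pi e_i]=[e_i+\pi e_i]\oplus[e_i-\pi e_i]$, and this is the join of any two of the four elements shown. So $d_\pi$ is a diagonal by Lemma~\ref{transport}(3). For $t\in T_2$, the frame axioms give $[t]\oplus[\pi t]=[t+\pi t]\oplus[t-\pi t]$. The first summand is below $d_\pi$ and the second is orthogonal to it, so $[t]\sim_{d_\pi}[\pi t]$. The rest follows from Lemma~\ref{transport}(1).

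(4) Assume $s\ne0$. Suppose first that the supports have the same size, so that $t=\pi s$ with $\pi$ monomial. Put $c=[s]\oplus[t]$. The element $c\wedge d_\pi$ is orthogonal to the joins occurring in the definitions of $[s]$ and $[t]$, and to each $[e_i-\pi e_i]$. The corresponding graph is connected, so $c\wedge d_\pi\le[s+t]$. Lemma~\ref{transport}(2) gives $[s]\le[s+t]\vee[t]$.

In general, choose $r\in T$ on new coordinates so that the support of $s+t+r$ is $2^n$ times as large as that of $s$. Let $Y$ be the support of $t+r$. Applying the first case $n$ times and then (1), we get $[s]\le[s+t+r]\vee a_Y\le[s+t]\vee a_Y$. So $[s]\wedge[s+t]'$ is orthogonal to $[s]$, and is $0$. Taking complements in $[0,[s]\oplus[t]]$ gives the second claim.
\end{proof}

\begin{proposition}\label{span}
If $t,t_1,\dots,t_n\in T$ and $t$ is a linear combination of the $t_l$, then $[t]\le\bigvee_l[t_l]$.
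\end{proposition}

\begin{proof}
After repeating or omitting the $t_l$ and multiplying them by units, we may assume $mt=t_1+\dots+t_n$ for an integer $m\ge1$. Let the finite set $X$ contain all supports. Choose $m+n$ copies of $X$ in $I$, disjoint from $X$ and each other, with copying maps $\pi_1,\dots,\pi_{m+n}$. Put
\[
z=\bigvee_ld_{-\pi_l},\qquad y=\bigvee_l[t_l],\qquad \hat y=y\oplus\bigoplus_l\tau_{d_{-\pi_l}}(y).
\]
Then $\hat y$ commutes with $a_X$ and with each $d_{-\pi_l}$, hence with $z$. Also $[e_c-e_{c'}]\le z$ whenever $c,c'$ are copies of the same index.

Let $s=\sum_{l\le m}\pi_lt$ and $r=\sum_{l\le n}\pi_{m+l}t_l$. The entries of $s-r$ on the copies of a given index are zeros and units with sum zero. Pairing them and using Lemma~\ref{basic}(1), we get $[s-r]\le z$. So by Lemma~\ref{basic}(4),
\[
[s]\le[s-r]\vee[r]\le z\vee\hat y.
\]
Next, $b=\bigoplus_{l\le m}[\pi_lt]$ commutes with the diagonals $\bigoplus_{i\in X}[\pi_1e_i-\pi_le_i]$ for $2\le l\le m$, and so with their join $z_0\le z$. By the definition of $[s]$ we have $b\wedge z_0'\le[s]$, so $b\le[s]\vee z$. Since $[t]\le[\pi_1t]\vee z$ by Lemma~\ref{transport}(2), we obtain
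\[
[t]\le(\hat y\vee z)\wedge a_X=y\vee(z\wedge a_X).
\]
Finally, $z=\bigoplus_iz_i$ with $z_i=\bigvee_l[e_i-\pi_le_i]$, and $z\wedge a_X=\bigoplus_i(z_i\wedge[e_i])$. As $z_i\perp[e_i+\sum_l\pi_le_i]$, Lemma~\ref{basic}(4) gives $z_i\wedge[e_i]=0$. Thus $[t]\le y$.
\end{proof}

So each finite-dimensional subspace $W$ spanned by vectors of $T$ has a well-defined value $[W]$, the join over a spanning set. Other rational vectors are reached by averaging.

\begin{theorem}\label{rational}
Every frame on an infinite set $I$ extends to a representation of $K^{(I)}$.
\end{theorem}

\begin{proof}
Let $X\subseteq I$ be finite with $|X|\ge3$. The lines $\langle t\rangle$ with $t\in T_2$ generate the ortholattice $\Lat(K^X)$. Indeed, von Staudt's constructions give all $\langle e_i+\lambda e_j\rangle$ with $\lambda\in K$, and every hyperplane is spanned by such lines. We show that any equation satisfied by the lines $\langle t\rangle$ is satisfied by the elements $[t]$ in $[0,a_X]$. This gives homomorphisms $\Lat(K^X)\to[0,a_X]$. They are compatible as $X$ grows, and together they form the required representation.

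Write the equation using joins and orthocomplements. Its evaluation involves finitely many subspaces. Choose $N$ so that these subspaces and their orthocomplements are spanned by \emph{small} vectors, meaning those whose entries are sums of at most $N$ units. Identify $Y=X\times\{1,\dots,N\}^2$ with a subset of $I\setminus X$, and for $v\in K^X$ define $\tilde v\in K^Y$ by $\tilde v(i,p,q)=v_i$. Let $M_1$ and $M_2$ consist of the vectors of $K^Y$ that do not depend on $q$ and on $p$, respectively, and let $M=M_1\cap M_2$. The spaces $M$, $M_1\ominus M$ and $K^Y\ominus M$ are spanned by vectors of $T$, and $M_1\ominus M\perp M_2$.

For small $v$ there is $t\in T\cap K^Y$ such that $P_Mt$ is $\tilde v$ times a nonzero scalar, and we may choose $t$ in $M_1$ or in $M_2$ as we please. Put $g(v)=\varphi_{[M]}([t])$. The map $\varphi_{[M]}$ preserves joins and kills $[K^Y\ominus M]$. So by Proposition~\ref{span}, $g$ is well defined, and $g(v)\le\bigvee g(v_l)$ whenever $v$ is a linear combination of the $v_l$.

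If $v\perp w$ are small, represent them by $t\in M_1$ and $s\in M_2$. Then $s\perp t$, so $g(v)\le[t]\vee[M_1\ominus M]$ is orthogonal to $[s]$, and hence to $g(w)$. Thus, taking joins over spanning sets, $g$ respects the joins and orthocomplements in our evaluation. Since $g(t)=[\tilde t]$ for $t\in T_2$, the elements $[\tilde t]$ satisfy the equation in $[0,[M]]$.

It remains to move the equation to $[0,a_X]$. By Proposition~\ref{span}, the join of $d_i=[e_i+\tilde e_i]$ with either $[e_i]$ or $[\tilde e_i]$ is $[e_i]\oplus[\tilde e_i]$. For $c$ in the support of $\tilde e_i$ we have $d_i\perp[e_i-e_c]$. So $d_i\wedge[e_i]$ and $d_i\wedge[\tilde e_i]$ are orthogonal to $[e_i]\oplus[e_c]$ for all such $c$, and are $0$. Hence $d=\bigoplus d_i$ is a diagonal between $a_X$ and $[M]$. Extend a nonzero $t\in T_2$ to an orthogonal basis $t=t_1,t_2,\dots$ of $K^X$ in $T_2$. Then $d=\bigoplus_l[t_l+\tilde t_l]$. The first summand lies below $[t]\oplus[\tilde t]$ and the others are orthogonal to it. So $[t]\sim_d[\tilde t]$, and Lemma~\ref{transport}(1) finishes the proof.
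\end{proof}

\section{Normal representations}\label{sec:normal}

In this section $L$ is $\sigma$-complete and Hilbert spaces are separable. A set is \emph{total} in a closed subspace $M$ if its closed linear span is $M$.

\begin{definition}
A representation $f$ of $V$ is \emph{normal} if $f(v)\le\bigvee_kf(w_k)$ whenever $v,w_1,w_2,\ldots\in V$ and $v$ is in the closed linear span of the $w_k$.
\end{definition}

All the normality that we need comes from one special case.

\begin{lemma}\label{hotel}
If $f$ is a representation of $V$, and $x_0,x_1,\ldots\in V$ are orthogonal vectors of the same nonzero length, then $f(x_0)\le\bigvee_{k\ge1}f(x_0-x_k)$.
\end{lemma}

\begin{proof}
For an infinite orthogonal set $Y$ of vectors $\pm x_k$, put
\[
a_Y=\bigoplus_{y\in Y}f(y),\qquad z_Y=a_Y\wedge\Bigl(\bigvee_{y,y'\in Y}f(y-y')\Bigr)'.
\]
One may think of $z_Y$ as the line through the nonexistent sum of $Y$.

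Let $y\mapsto\tilde y$ be a bijection from $Y$ to another such set $Z\perp Y$. As in Lemma~\ref{basic}(3), $d=\bigoplus f(y+\tilde y)$ is a diagonal between $a_Y$ and $a_Z$, with $f(y)\sim_df(\tilde y)$ and $f(y-y')\sim_df(\tilde y-\tilde y')$. By Lemma~\ref{transport}, $z_Y\sim_dz_Z$, and
\begin{equation}\label{eq:support}
\varphi_{f(y)}(z_Y)\sim_{f(y+\tilde y)}\varphi_{f(\tilde y)}(z_Z).
\end{equation}

Split $\{x_1,x_2,\dots\}$ into infinite sets $P,Q,Z$, and put
\[
Y_1=\{x_0\}\cup P\cup Q,\qquad Y_2=\{x_0\}\cup P\cup(-Q),\qquad Y_3=P\cup(-Q).
\]
Apply \eqref{eq:support} to bijections $Y_1\to Z$ and $Y_2\to Z$ that agree at $x_0$. It shows that $\varphi_{f(x_0)}(z_{Y_1})$ and $\varphi_{f(x_0)}(z_{Y_2})$ are the same element $s$.

Match $P$ with $Q$. Then $a_{Y_3}$ is the orthogonal join of the $f(p+q)$ and $f(p-q)$ over matched pairs. So $z_{Y_3}\le\bigoplus f(p-q)$, which is orthogonal to $z_{Y_1}$. Matching $\{x_0\}\cup P$ with $Q$ instead shows $z_{Y_2}\perp z_{Y_1}$. Now $z_{Y_2}\le f(x_0)\oplus z_{Y_3}$, so $s\le z_{Y_2}\vee z_{Y_3}$. Hence $s$ is orthogonal to $z_{Y_1}$, and so to $\varphi_{f(x_0)}(z_{Y_1})=s$. Thus $s=0$, that is, $f(x_0)\perp z_{Y_1}$. This gives $f(x_0)\le\bigvee_{y,y'\in Y_1}f(y-y')\le\bigvee_kf(x_0-x_k)$.
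\end{proof}

Write $\ell^2(K)$ for the $K$-linear space of square-summable sequences with entries in $K$. Its inner product takes values in $\F$. Call a $\Bbbk$-linear subspace \emph{$\Bbbk$-valued} if its inner product takes values in $\Bbbk$.

\begin{lemma}\label{linalg}
Let $\Bbbk$ be $K$ or $\F$.
\begin{enumerate}
\item Let $W$ be a $\Bbbk$-linear subspace and $F$ a finite set with $\ip w\xi\in\Bbbk$ for all $w\in W$, $\xi\in F$. Then $W\cap F^\perp$ is dense in $\overline W\cap F^\perp$.
\item In an infinite-dimensional $\Bbbk$-valued space, every finite or countable matrix over $\Bbbk$ with positive definite finite principal submatrices is a Gram matrix.
\item In $\ell^2(K)$, every finite positive definite matrix over $\F$ is a Gram matrix. So is $c1-G$ for large $c$, if $G$ is an infinite Hermitian matrix with $\sum_{k,l}|G_{kl}|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
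(1) We may assume that the functionals $\ip{\cdot}{\xi}$, $\xi\in F$, are independent on $W$. Choose dual vectors $w_\xi\in W$. Then $v\mapsto v-\sum_\xi\ip v\xi w_\xi$ is a continuous projection of $\overline W$ onto $\overline W\cap F^\perp$ that preserves $W$.

(2) By the Gram--Schmidt process, it suffices to find vectors of any positive square length in $\Bbbk$ orthogonal to finitely many given ones. This is clear for $\F$. For $K$ it holds because a positive definite rational quadratic form in at least four variables represents every positive rational \cite[Chapter~IV]{Serre}.

(3) A finite positive definite matrix is a convergent sum of positive definite matrices over $K$. Realize these by (2) in $K^{(\N)}$ on disjoint sets of coordinates, and add. For $k<l$, take the $2\times2$ block with off-diagonal entries $-G_{kl},-G_{lk}$ and diagonal entries $|G_{kl}|+2^{-k-l}$. For large $c$, the matrix $c1-G$ is the sum of these positive definite blocks and a positive diagonal matrix. Again realize the summands on disjoint sets of coordinates.
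\end{proof}

\begin{proposition}\label{normal}
Let $f$ be a representation of $V$ over $\Bbbk$.
\begin{enumerate}
\item If $V$ is $\Bbbk$-valued, then $f$ is normal.
\item If $V'$ is a subspace of $V$ and $V\cap V'^\perp$ contains an isometric copy of $\ell^2(K)$, then $f$ is normal on $V'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be the $\Bbbk$-linear span of the given sequence, and let $v\in\overline W$ be the given vector. It suffices to find $w_k\in W$ with $f(v)\le\bigvee f(w_k)$. We will choose $w_k$ with $\|w_k-v\|<2^{-k}$ for $k\ge1$. The Gram matrix $G$ of $v,v-w_1,v-w_2,\dots$ then has summable entries. We will also find $b_0,b_1,\ldots\in V$, orthogonal to $v$ and all $w_k$, with Gram matrix $c1-G$ for a large integer $c$.

Given these, $x_0=v+b_0$ and $x_k=v-w_k+b_k$ are orthogonal and of equal length. With $b=\bigvee f(b_k)$, Lemma~\ref{hotel} gives
\[
f(v)\le f(x_0)\vee b\le\bigvee_kf(w_k+b_0-b_k)\vee b\le\Bigl(\bigvee_kf(w_k)\Bigr)\oplus b.
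\]
As $f(v)\perp b$, it follows that $f(v)\le\bigvee f(w_k)$.

In case (2), take any such $w_k$ and apply Lemma~\ref{linalg}(3). In case (1), if $W$ is finite-dimensional then $v\in W$ and there is nothing to prove. Otherwise choose $w_1,u_1,w_2,u_2,\dots$ in $W$ in turn, with $w_k\perp u_1,\dots,u_{k-1}$, and with $u_k\neq0$ orthogonal to $v$ and all earlier choices. Lemma~\ref{linalg}(1) lets us take $w_k$ close to $v$. Now apply Lemma~\ref{linalg}(2) to the span of the $u_k$.
\end{proof}

\begin{proposition}\label{extend}
Let $V\subseteq V'$ be $K$-linear subspaces of a Hilbert space $H$ such that for every finite $F\subseteq V'$:
\begin{enumerate}
\item $V\cap F^\perp$ is dense in $F^\perp$;
\item $V'\cap F^\perp$ contains an isometric copy of $\ell^2(K)$.
\end{enumerate}
Then every normal representation $f$ of $V$ extends to a representation $g$ of $V'$, where $g(\xi)$ is the orthocomplement of $\bigvee f(V\cap\xi^\perp)$ in $[0,\bigvee f(V)]$. If $V'$ is $\F$-linear, $g$ is a representation over $\F$.
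\end{proposition}

\begin{proof}
By normality, these joins exist and can be computed on any countable total subset. We may assume $\bigvee f(V)=1$. For finite $F\subseteq V'$, put $g(F)=(\bigvee f(V\cap F^\perp))'$. This depends only on the $\F$-linear span of $F$, and does so monotonically. Normality shows that $g$ extends $f$, and that $g(\xi)\wedge g(\eta)=0$ if $\xi,\eta$ are independent over $\F$. We claim that
\begin{equation}\label{eq:add}
g(E\cup F)=g(E)\oplus g(F)\qquad\text{for finite }E,F\subseteq V'\text{ with }E\perp F.
\end{equation}

Build sets $P,Q\subseteq V$ in countably many steps, starting from empty sets and keeping $P\cup E\perp Q\cup F$. Each step treats a vector $v\in H$ and a tolerance. Write $v=p+q$, with $p$ in the span of $P\cup E$ and $q\perp P\cup E$. By (1), add to $Q$ a vector near $q$ that is orthogonal to $P\cup E$. Then $p$ is still orthogonal to $Q\cup F$, so we can add to $P$ a vector near $p$ that is orthogonal to $Q\cup F$. If $v\perp E\cup F$, then $p,q\perp E\cup F$, and we also take both new vectors orthogonal to $E\cup F$. Let $v$ run through countable dense subsets of $H$ and of $(E\cup F)^\perp$, with all tolerances $1/n$.

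Put $P_0=P\cap E^\perp$ and $Q_0=Q\cap F^\perp$. Then $P\cup Q$ is total in $H$, and $P_0\cup Q_0$ is total in $(E\cup F)^\perp$. The closed span of $P$ contains $E$, and its orthocomplement is the closed span of $Q$ and contains $F$. So $P_0\cup Q$ is total in $E^\perp$ and $P\cup Q_0$ is total in $F^\perp$. Let $a,b,a_0,b_0$ be the joins of $f$ over $P,Q,P_0,Q_0$. Then $a\oplus b=1$, $g(E)=a\wedge a_0'$, $g(F)=b\wedge b_0'$ and $g(E\cup F)=(a_0\oplus b_0)'$. This proves~\eqref{eq:add}.

So $g$ preserves orthogonality, and $g(\xi+\eta)\le g(\xi)\vee g(\eta)$ if $\xi\perp\eta$. Now let $\xi,\eta\in V'$ be arbitrary with $\zeta=\xi+\eta\ne0$. By (2) and Lemma~\ref{linalg}(3), choose $\alpha,\beta,\gamma\in V'$ orthogonal to $\xi,\eta$ such that $\ip\alpha\beta=-\ip\xi\eta$, $\gamma\perp\alpha,\beta$, and $\delta=\alpha+\beta+\gamma$ has $\|\delta\|^2=n\|\zeta\|^2$ for an integer $n\ge1$. Put $b=g(\{\alpha,\beta,\gamma\})$, which is orthogonal to $g(\{\xi,\eta\})$. Since $\xi+\alpha$, $\eta+\beta$ and $\gamma$ are orthogonal,
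\[
g(\zeta+\delta)\le(g(\xi)\vee g(\eta))\oplus b.
\]
By \eqref{eq:add}, $g(\zeta)\oplus g(\delta)=g(\zeta+\delta)\oplus g(n\zeta-\delta)$. Complementing $g(n\zeta-\delta)\wedge g(\zeta)=0$ below this element gives $g(\zeta)\le g(\zeta+\delta)\vee g(\delta)$. So $g(\zeta)\le(g(\xi)\vee g(\eta))\oplus b$, and we may cancel $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $I=\N\times\N$ and $H=\ell^2(I)$. Let $H_n=\ell^2(\{0,\dots,n\}\times\N)$. For $p\ge1$, let $W_p$ be the $K$-linear span of all $e_{n,j}-e_{n,j+p}$; it is dense in $H$. Put $V_0=K^{(I)}$ and $V_2=\bigcup_nH_n$. Let $V_1$ consist of those $\xi\in V_2$ for which $\ip{W_p}\xi\subseteq K$ for some $p$. As $W_{pq}\subseteq W_p$, this is a $K$-linear subspace. It contains the copy of $\ell^2(K)$ on each row $\{n\}\times\N$. We extend along
\[
V_0\subseteq V_1\subseteq V_2\subseteq H.
\]
Condition (2) of Proposition~\ref{extend} is clear at each step.

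By Theorem~\ref{rational} and Proposition~\ref{normal}(1), the frame extends to a normal representation of $V_0$. Lemma~\ref{linalg}(1), applied to a suitable $W_p$, gives condition (1) for $V_0\subseteq V_1$. So we get a representation of $V_1$. By Proposition~\ref{normal}(2) it is normal on each $V_1\cap H_n$.

We check condition (1) for $V_1\cap H_n\subseteq H_n$ in the Hilbert space $H_n$. Let $F$ be a finite-dimensional subspace of $H_n$. For some $p$, all its finitely supported vectors are supported on columns $j<p$. Then $F$ meets the $\F$-linear span of $W_p$ only in $0$. Let $(u_k)$ be an orthogonal $K$-basis of $W_p\cap H_n$. For each $k$, no nonzero vector of $F$ is orthogonal to all $u_l$ with $l>k$, so $P_F$ maps their span onto $F$. Hence there is $y_k\in F^\perp$ with $y_k-u_k$ in that span. Given $v\in H_n\ominus F$, choose successively scalars $\varepsilon_k$, as small as we like, with $\ip{v+\sum_{l\le k}\varepsilon_ly_l}{u_k}\in K$. Then $v+\sum_k\varepsilon_ky_k$ lies in $V_1\cap F^\perp$ and is close to $v$.

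We thus get representations of the spaces $H_n$ over $\F$. They are compatible, because $H_{n+1}\ominus\xi=(H_n\ominus\xi)\oplus(H_{n+1}\ominus H_n)$ for $\xi\in H_n$. Their union is a representation of $V_2$ over $\F$, normal by Proposition~\ref{normal}(1). Lemma~\ref{linalg}(1) gives condition (1) for $V_2\subseteq H$. So we obtain a representation $g$ of $H$ over $\F$, which is again normal.

Put $h(M)=\bigvee g(M)$. By normality, $h$ preserves all joins and $h(M)\oplus h(M^\perp)=h(H)=u$. So $h$ is a homomorphism to $[0,u]$. If it kills a nonzero subspace, it kills a line. It then kills every line, since any line is carried to any other by two Sasaki projections, and so $u=0$. For uniqueness, the lines of the frame generate those of $V_0$, and by condition (1) each new line above is the orthocomplement of a countable join of earlier ones.
\end{proof}

\section{Finitely many contexts}\label{sec:contexts}

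As in \cite{HHLN}, an \emph{orthoalgebra morphism} is a map preserving orthocomplements, orthogonality and joins of orthogonal pairs. We first show that such maps preserve some other joins too. Say that $M,N\in\Lat(H)$ have \emph{finitely many angles} if $P_MP_NP_M$ has finite spectrum. This holds if they commute, or if one of them is finite-dimensional. It also holds if $P_M$ and $P_N$ are simultaneously block diagonal, with finite blocks of finitely many kinds. The next argument is a variant of Piron's geometric lemma; compare Brunet's theorem on Sasaki filters~\cite{Brunet}.

\begin{lemma}\label{angles}
An orthoalgebra morphism $\theta$ from $\Lat(H)$ to an OML preserves the join and the meet of any two subspaces with finitely many angles.
\end{lemma}

\begin{proof}
By the two subspaces theorem~\cite{Halmos}, $H$ is the orthogonal sum of a part on which the subspaces commute, and finitely many parts $\F^2\otimes W$ in which they are $v\otimes W$ and $w\otimes W$ with $v,w$ independent. Their orthocomplements have the same form. So it suffices to treat the join in one part of the second kind. After splitting $W$ in half if it is infinite-dimensional, we may assume $\F^2\otimes W\subseteq\F^4\otimes W\subseteq H$.

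Write $P=\F^2\subseteq\F^4$, and put
\[
y=\theta(P\otimes W)\wedge(\theta(v\otimes W)\vee\theta(w\otimes W))',\qquad R=\{x\in\F^4\mid\theta(x\otimes W)\perp y\}.
\]
The set $R$ contains $v,w$ and $P^\perp$, and is closed under scalar multiples and sums of orthogonal vectors. Let $\zeta=\lambda v+\mu w$ be a unit vector. Any sufficiently long $\delta\in P^\perp$ is a sum $\alpha+\beta$ in $P^\perp$ with $\ip\alpha\beta=-\ip{\lambda v}{\mu w}$. Indeed, $\alpha=s\delta+\rho$ with $\rho\perp\delta$ gives $\ip\alpha\beta=(s-|s|^2)\|\delta\|^2-\|\rho\|^2$. Then $\lambda v+\alpha\perp\mu w+\beta$, so $\zeta+\delta\in R$.

Suppose $\zeta+\delta\in R$ for all $\delta\in P^\perp$ with $\|\delta\|^2=2c+1$. Given $\|\delta\|^2=c$, take $\rho\in P^\perp$ with $\rho\perp\delta$ and $\|\rho\|^2=c+1$. The vectors $\zeta+\delta\pm\rho$ are orthogonal and lie in $R$, so $\zeta+\delta\in R$. Descending from $c=2^n-1$ to $c=0$ gives $\zeta\in R$. So $P\subseteq R$, and $y=0$.
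\end{proof}

From now on, $I=\N\times\{1,\dots,8\}$ and $H=\ell^2(I)=H_1\oplus\dots\oplus H_8$. Each $H_j$ is a copy of $\ell^2=\ell^2(\N)$, indexed by the \emph{ray} $\N\times\{j\}$. For $J\subseteq\{1,\dots,8\}$, put $H_J=\bigoplus_{j\in J}H_j$. For an operator $W$ on $\ell^2$ and $j\ne k$, let $\Gamma_{jk}(W)$ be its graph as a map $H_j\to H_k$. For distinct $j,k,l$,
\begin{equation}\label{eq:compose}
\Gamma_{jk}(W'W)=(\Gamma_{jl}(W)\vee\Gamma_{lk}(-W'))\wedge(H_j\oplus H_k).
\end{equation}
Let $S$ be the shift $e_n\mapsto e_{n+1}$, and consider the finite sets
\[
\G_J=\{H_j,\ \Gamma_{jk}(\lambda),\ \Gamma_{jk}(\lambda S)\mid j\ne k\in J,\ \lambda\in U\},\qquad\G=\G_{\{1,\dots,8\}}.
\]

\emph{Houghton's group} $G_J$ consists of the permutations of $\N\times J$ that, outside a finite set, translate each ray along itself. It is finitely presented for $|J|\ge3$ \cite[Section~5]{Brown}. It contains all permutations of finite support. The pointwise stabilizer of a finite set is isomorphic to $G_J$, by renumbering the remaining points of each ray. We let $G_J$ act unitarily on $H$, fixing the other rays.

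\begin{definition}
A subspace is \emph{$J$-definable} if it is obtained from $\G_J$ by finitely many orthocomplements in $H_J$, and joins and meets of pairs with finitely many angles. For $J=\{1,\dots,8\}$ we say \emph{definable}.
\end{definition}

\begin{lemma}\label{definable}
Let $|J|\ge3$.
\begin{enumerate}
\item The span of finitely many vectors of $K^{(\N\times J)}$ is $J$-definable.
\item The group $G_J$ preserves the class of $J$-definable subspaces.
\item Let $|J|=4$, and let $\iota\colon H_J\to H_J^\perp$ be induced by a bijection of rays. Then $D_g=\{\xi+\iota g\xi\mid\xi\in H_J\}$ is definable for each $g\in G_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:compose}, all $\Gamma_{jk}(\lambda S^n)$ with $j,k\in J$ are $J$-definable, since the pairs used are block diagonal with finitely many kinds of blocks. The subspace $(\Gamma_{jk}(S^n)\oplus\Gamma_{jk}(-S^n))\wedge H_k$ is the range of $S^n$ in $H_k$, so we get all coordinate lines. Meeting graphs with coordinate planes gives the lines of vectors in $T_2$ supported on two rays. Composing two of these gives those supported on one ray. These lines generate the subspaces in (1).

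For $M\in\G_J$ and $g\in G_J$, the subspace $gM$ arises from some $H_j$ or $\Gamma_{jk}(\lambda S^n)$ by removing one subspace as in (1) and adding another. As unitaries preserve angles, (2) follows. In the same way, $D_g$ arises from an orthogonal sum of four such graphs.
\end{proof}

Take a variable $x_M$ for each $M\in\G$. Call an equation in these variables \emph{robust} if it holds for $x_M=\theta(M)$ whenever $\theta$ is an orthoalgebra morphism from $\Lat(H)$ to an OML. Robust equations hold in $\Lat(H)$ itself. For each definable $M$, fix a term $\sem M$ that records its construction, with $\sem M=x_M$ for $M\in\G$. By Lemma~\ref{angles}, its value under $\theta$ is $\theta(M)$. Hence true statements about inclusion, orthocomplements and commutation of definable subspaces give robust equations between their terms. So do joins and meets of pairs with finitely many angles.

We say that a statement holds \emph{eventually} if it holds for all solutions of some finite set of robust equations. Finitely many statements that hold eventually also hold eventually together. We write $\sem M$ for the value of the term at the solution under discussion. Let $C$ be the span of $e_{0,1}$ and $e_{0,2}$.

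\begin{proposition}\label{stage1}
There is a finite set $\Sigma_1$ of robust equations with the following property. For each solution in a $\sigma$-complete OML there are an element $u$ and a $\sigma$-homomorphism $h\colon\Lat(H)\to[0,u]$, injective if $u\neq0$, such that $\sem C=h(C)$, and each $x_M$ commutes with $u$ and satisfies $x_M\wedge u=h(M)$.
\end{proposition}

\begin{proof}
\emph{Group actions.} Let $L_J$ be the subalgebra of $[0,\sem{H_J}]$ generated by the $x_M$ with $M\in\G_J$. Fix $J$ with $|J|=4$, and a finite generating set of $G_J$ that contains $1$ and is closed under inverses. Eventually, for each generator $g$ and each $M\in\G_J$, the element $\sem{D_g}$ is a diagonal between $\sem{H_J}$ and $\sem{H_J^\perp}$, and
\[
\sem M\sim_{\sem{D_g}}\sem{\iota gM},\qquad\sem{gM}\sim_{\sem{D_1}}\sem{\iota gM},\qquad\sem{gM}\in L_J.
\]
By Lemma~\ref{transport}, $\hat g=\tau_{\sem{D_1}}^{-1}\tau_{\sem{D_g}}$ is then an endomorphism of $L_J$ with $\hat g\sem M=\sem{gM}$ for $M\in\G_J$. For any one $J$-definable $M$, the same equation holds eventually, by applying $g$ to the construction of $M$. So eventually each of the finitely many relators of $G_J$, including the words $gg^{-1}$, fixes the generators of $L_J$. Then $G_J$ acts on $L_J$ by automorphisms. For each fixed $g\in G_J$ and $J$-definable $M$, eventually $g\sem M=\sem{gM}$.

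\emph{Frames on four rays.} The group $G_J$ has finitely many orbits on $T_4\cap H_J$. The stabilizer of a vector $t$ is finitely generated, since it contains the pointwise stabilizer of the support with finite index. So eventually, for each $t$ in a set of orbit representatives, this stabilizer fixes $\sem{\langle t\rangle}$. Then $f_J(gt)=g\sem{\langle t\rangle}$ defines an equivariant map $f_J\colon T_4\cap H_J\to L_J$. For each fixed $t$, eventually $f_J(t)=\sem{\langle t\rangle}$. Hence eventually the frame axioms hold on one chosen four-element set. By equivariance they then hold on all, and $f_J$ is a frame on $\N\times J$.

\emph{Gluing.} Let $J,J'$ be four-element sets whose intersection $J_0$ has three elements. Eventually, for each of finitely many generators of $G_{J_0}$ and their inverses, the actions coming from $J$ and $J'$ agree on the generators of $L_{J_0}$ and map them into $L_{J_0}$. The two actions of $G_{J_0}$ on $L_{J_0}$ are then equal. Eventually $f_J$ and $f_{J'}$ take the same values in $L_{J_0}$ on representatives of the finitely many orbits in $T_4\cap H_{J_0}$. They then agree on all of $T_4\cap H_{J_0}$.

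Any two four-element sets containing the rays met by $t\in T_4$ are linked by exchanges of one element that keep those rays. So the $f_J$ glue to a map $f$ on $T_4$. Four indices meet at most four rays, so $f$ is a frame on $I$. Theorem~\ref{T1} gives $u$ and $h$, and eventually $\sem C=h(C)$.

\emph{The generators.} Let $M\in\G$ lie in $H_j\oplus H_k$. Choose $J\ni j,k$, and $g\in G_J$ acting as $S$ on both $H_j$ and $H_k$, with two points moved over from a third ray. Then $gM\subseteq M$, and $M$ is the closed span of $t,gt,g^2t,\dots$ for some $t\in T_2$. Eventually $f(t)\le x_M$ and $gx_M\le x_M$. So $f(g^nt)\le x_M$ for all $n$, and $h(M)\le x_M$. The subspace $M^\perp$ is an orthogonal sum of members of $\G$ and at most one coordinate line. So eventually also $h(M^\perp)\le x_M'$. As $u=h(M)\oplus h(M^\perp)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
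Add a constant $\theta(M)$ for each $M\in\Lat(H)$ to the first-order theory of OMLs, together with axioms saying that $\theta$ is an orthoalgebra morphism. Each new axiom concerns elements of one eight-element Boolean subalgebra. With $x_M=\theta(M)$, this theory implies $\Sigma_1$ and $\sem C=\theta(C)$. By compactness, the axioms from finitely many such subalgebras $B_1,\dots,B_r$ suffice, and we may assume $C\in B_1$. A map $\theta$ as in the theorem therefore gives a solution of $\Sigma_1$ with $\sem C\ne0$. Proposition~\ref{stage1} applies, and $u\ne0$.
\end{proof}

\section{The presentation}\label{sec:presentation}

It remains to force $u=1$. Robust equations cannot do this: a representation of the Calkin algebra on a Hilbert space gives an orthoalgebra morphism into a nontrivial complete OML that kills $C$. So we now allow all equations true in $\Lat(H)$, and we add three generators.

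Consider a finite set of subspaces containing $\G$, with a variable for each member. Let $\mathcal A$ be the subalgebra of $\Lat(H)$ that it generates. Fix a term $\sem M$ for each $M\in\mathcal A$, keeping earlier choices. In this section, \emph{eventually} refers to all solutions, in $\sigma$-complete OMLs, of some finite set of true equations containing $\Sigma_1$. Such a solution has $u$ and $h$ as in Proposition~\ref{stage1}.

\begin{definition}
The set of generators is \emph{tame} if eventually each $x_M$ commutes with $u$ and satisfies $x_M\wedge u=h(M)$.
\end{definition}

The same then holds for all $\sem M$ with $M\in\mathcal A$ at once. By Proposition~\ref{stage1}, $\G$ is tame.

Call an isometry $W$ of $\ell^2$ \emph{available} if $\Gamma_{12}(W)\in\mathcal A$. By \eqref{eq:compose}, all $\Gamma_{jk}(\lambda W)$ then lie in $\mathcal A$, and products of available isometries are available. Let $|J|=4$, let $\mu$ be a bijection from $J$ to its complement, and let $W=\bigoplus_{j\in J}W_j$ with each $W_j$ available. Put $D=\bigoplus_j\Gamma_{j,\mu j}(W_j)$ and $D_0=\bigoplus_j\Gamma_{j,\mu j}(1)$, and define the monotone map
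\[
\psi_W=\varphi_{\sem{H_J}}\,\varphi_{\sem{D_0}}\,\varphi_{\sem{H_J^\perp}}\,\varphi_{\sem D}.
\]
In $\Lat(H)$ this composite sends a closed subspace $N\subseteq H_J$ to $WN$. So for each such $N\in\mathcal A$, eventually $\psi_W\sem N=\sem{WN}$. If the generators are tame, then eventually
\begin{equation}\label{eq:psi}
\psi_W(h(N))=h(WN)\qquad\text{for all closed }N\subseteq H_J,
\end{equation}
because $\varphi_a(x)=\varphi_{a\wedge u}(x)$ when $x\le u$ and $a$ commutes with $u$. Write $H_{12}=H_1\oplus H_2$.

\begin{lemma}\label{wold}
Suppose the generators are tame. Let $W=W_1\oplus W_2$ act on $H_{12}$, with $W_1,W_2$ available and $\bigcap_nW^nH_{12}=0$. If $M\subseteq H_{12}$ reduces $W$ and $M_0=M\cap\ker W^*$ lies in $\mathcal A$, then the generators remain tame when $M$ is added.
\end{lemma}

\begin{proof}
Extend $W$ by the identity on $H_3\oplus H_4$ to define $\psi_W$. The Wold decomposition gives $M=\bigoplus_nW^nM_0$. Eventually $\sem{M_0}\le x_M$ and $\psi_W(x_M)\le x_M$. By \eqref{eq:psi}, $h(W^nM_0)\le x_M$ for all $n$, so $h(M)\le x_M$. The same argument applies to $H_{12}\ominus M$, since $\ker W^*\ominus M_0\in\mathcal A$. So eventually $h(M^\perp)\le x_M'$.
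\end{proof}

Identify $\ell^2\otimes\ell^2$ with $\ell^2$ by $e_k\otimes e_l=e_{2^k(2l+1)-1}$. Put $A=S\otimes1$ and $B=1\otimes S$. Then $Ae_n=e_{2n+1}$, the kernel of $A^*$ is spanned by the $e_n$ with $n$ even, and $B=S^2$ on this kernel. We let $S,A,B$ act on $H$ ray by ray. Let $\Delta\subseteq H_{12}$ be spanned by the vectors $e_k\otimes e_l$ with $k\le l$ in both rays.

\begin{lemma}\label{tame}
The set $\G^+=\G\cup\{\Gamma_{12}(A),\Gamma_{12}(B),\Delta\}$ is tame.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{wold} three times. The subspace $\Gamma_{12}(A)$ reduces $S\oplus S^2$, with $M_0=\langle e_{0,1}+e_{1,2}\rangle$. The subspace $\Gamma_{12}(B)$ reduces $A\oplus A$, with $M_0=\Gamma_{12}(S^2)\cap\ker A^*$. The subspace $\Delta$ reduces $AB\oplus AB$, with $M_0=H_{12}\cap\ker A^*$.
\end{proof}

We now use the generators $\G^+$. The next proof applies Proposition~\ref{stage1} a second time, with infinite-dimensional subspaces in the role of lines.

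\begin{lemma}\label{collapse}
Eventually, $\sem C=0$ implies $0=1$.
\end{lemma}

\begin{proof}
Our identification turns $M\mapsto M\otimes\ell^2$ into a homomorphism $\Lat(H)\to\Lat(H)$. It fixes $H_j$ and $\Gamma_{jk}(\lambda)$, and sends $\Gamma_{jk}(\lambda S)$ to $\Gamma_{jk}(\lambda A)$. So eventually the elements $\sem{M\otimes\ell^2}$, for $M\in\G$, form a second solution of $\Sigma_1$. Let $\tilde h$ be its homomorphism from Proposition~\ref{stage1}.

Define $\psi_S$ and $\psi_A$ using $J=\{1,2,3,4\}$ and $\mu j=j+4$. Eventually $\psi_A$ is the map $\psi_S$ of the second solution, and $c=\sem{C\otimes\ell^2}$ is its value of $\sem C$. So $c=\tilde h(C)$, and \eqref{eq:psi} for the second solution gives
\[
\psi_A^n(c)=\tilde h(S^nC)\qquad\text{for all }n.
\]

Define $\psi_B$ using $J=\{1,2,5,6\}$ and $\mu j=j+2$. Writing $j-1$ in binary gives $H=\ell^2\otimes\ell^2\otimes\F^2\otimes\F^2\otimes\F^2$. The projections defining $\psi_A$ and those defining $\psi_B$ act on different tensor factors, so they commute. Hence eventually $\psi_A\psi_B=\psi_B\psi_A$ on the whole OML.

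In $\Lat(H)$ we have $C\otimes\ell^2=B(C\otimes\ell^2)\oplus C$, as well as $C\otimes\ell^2\subseteq\Delta$ and $AB\Delta\subseteq\Delta$. Impose the corresponding equations, and suppose $\sem C=0$. Then $\psi_B(c)=c$, so
\[
\tilde h(S^nC)=\psi_A^n(c)=(\psi_A\psi_B)^n(c)\le\sem\Delta\qquad\text{for all }n.
\]
Thus $\tilde h(H_{12})\le\sem\Delta$. Put
\[
R=(\Delta\wedge\Gamma_{12}(1))\vee(\Delta\wedge\Gamma_{12}(A)),\qquad E=H_1\wedge(C\otimes\ell^2).
\]
Since $1-S$ has dense range, $\Gamma_{12}(1)\vee\Gamma_{12}(S)=H_{12}$. Therefore
\[
\sem R\ge\tilde h(\Gamma_{12}(1))\vee\tilde h(\Gamma_{12}(S))=\tilde h(H_{12})\ge c\ge\sem E.
\]

On the other hand, every $(\xi,\eta)\in R$ satisfies $\sum_{k\le l}\xi_{kl}=\sum_{k\le l}\eta_{kl}$ for each $l$, because these closed conditions hold on both joinands. A vector of $E$ has $\eta=0$ and $\xi_{kl}=0$ for $k>0$. So $R\wedge E=0$ in $\Lat(H)$, and imposing this equation gives $\sem E=0$. Finally, $H_1=E\oplus SE$, and $H_j=\varphi_{H_j}\varphi_{\Gamma_{1j}(1)}(H_1)$ for $j\neq1$. As $\sem{SE}=\psi_S\sem E=0$, all $\sem{H_j}$ vanish, and $1=0$.
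\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take the generators $\G^+$, and a finite set $\Sigma\supseteq\Sigma_1$ of true equations that suffices for Lemmas~\ref{tame} and~\ref{collapse}. Given a solution, each $x_M$ commutes with $u'$. So the elements $x_M\wedge u'$ form a solution in the $\sigma$-complete OML $[0,u']$. Its value of $\sem C$ is $h(C)\wedge u'=0$, so $u'=0$ by Lemma~\ref{collapse}. Hence $h$ is a $\sigma$-homomorphism to $L$ with $h(M)=x_M$ for $M\in\G^+$. By Lemma~\ref{definable}, $\G$ generates the lines of all vectors in $T_4$. Uniqueness and the remaining claims now follow from Theorem~\ref{T1}.
\end{proof}

\begin{corollary}
There is an ortholattice term $p(x_1,\dots,x_n)$ such that for every nontrivial $\sigma$-complete OML $L$:
\begin{enumerate}
\item $L$ has a $\sigma$-subalgebra isomorphic to $\Lat(H)$ if and only if $p=1$ has a solution in $L$;
\item $L$ is isomorphic to $\Lat(H)$ if and only if it is $\sigma$-generated by a solution of $p=1$.
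\end{enumerate}
\end{corollary}

\begin{proof}
In an OML, $s=t$ is equivalent to $(s\wedge t)\vee(s'\wedge t')=1$. Let $p$ be the meet of these terms over $\Sigma$, and apply Theorem~\ref{T3}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Once the questions of a system form a $\sigma$-complete OML, Mackey's Hilbert space postulate amounts to saying that they are generated by finitely many questions satisfying one equation. Atoms, the covering law and the field of scalars are then consequences. Since the homomorphism in Theorem~\ref{T3} preserves all joins, the same equations present $\Lat(H)$ among complete OMLs.

Infinite dimension is essential. For $2\le n<\infty$, every join in $\Lat(\F^n)$ is a finite join, so this uncountable lattice is not even countably $\sigma$-generated. The rational case is left open by our methods, because Theorem~\ref{rational} uses an unbounded number of auxiliary coordinates.

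\begin{problem}
Is $\Lat(\mathbb Q^n)$ finitely presented as an OML for large $n$?
\end{problem}

Our generators are explicit, but we have not counted the equations, and the contexts of Theorem~\ref{T2} come from a compactness argument. The hypothesis of that theorem mentions only orthogonality, yet its proof uses joins of incompatible elements of $L$ throughout.

\begin{problem}
Find a small explicit hypergraph for Theorem~\ref{T2}. Does any finite hypergraph force Hilbert space in orthomodular posets with countable orthogonal joins?
\end{problem}

\end{document}
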